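\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A Short Proof of the Radial Asymptotics for the Critical Patlak-Keller-Segel Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yao's theorem on radial, compactly supported solutions of the Patlak-Keller-Segel equation with critical power $m=2-2/d$. Solutions with critical mass converge uniformly to a stationary solution, and solutions with subcritical mass approach the self-similar solution at an algebraic rate in Wasserstein distance. The main tool is a one-sided bound on the time derivative of the mass function, which follows at once from mass comparison and scaling. This bound replaces the rearrangement estimates, the parabolic regularity theory and the energy method of the original proof.
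\end{abstract}

\section{Introduction}
The Patlak-Keller-Segel (PKS) equation describes cells that diffuse and are attracted by a chemical which they secrete \cite{ks,p}. We consider its version with degenerate diffusion in dimension $d\geq3$,
\begin{equation}\label{pks}
u_t=\Delta u^m+\nabla\cdot(u\nabla c),\qquad c=\mathcal N*u,\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $\mathcal N(x)=-|x|^{2-d}/((d-2)\sigma_d)$ with $\sigma_d=|\mathbb S^{d-1}|$, so that $\Delta c=u$. The power is always $m=2-2/d\in(1,2)$. For this power the equation is invariant under the mass-preserving scaling
\begin{equation}\label{scaling}
u(x,t)\longmapsto \lambda u(\lambda^{1/d}x,\lambda t),\qquad \lambda>0 .
\end{equation}

As in \cite{bcl}, a \emph{weak solution} is a non-negative distributional solution such that, for every $T>0$,
\begin{equation}\label{class}
u\in C([0,T];L^1(\R^d))\cap L^\infty(\R^d\times(0,T)),\qquad u^m\in L^2(0,T;H^1(\R^d)).
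\end{equation}
Weak solutions conserve their mass $A$. They are unique \cite{brb}, so radial data give radial solutions. Blanchet, Carrillo and Lauren\c cot \cite{bcl} found a critical mass $M_c$ such that solutions are global for $A\le M_c$ and may blow up for $A>M_c$ (see also \cite{brb}). They also constructed the special solutions recalled below, and Yao \cite{y} proved that these attract the radial solutions with compact support. Our purpose is to give a simpler proof of Yao's theorem.

\medskip
$\circ$~\textit{Critical case:}

By \cite[Proposition 3.5]{bcl}, the problem
\begin{equation}\label{lane}
\frac m{m-1}\Delta u_1^{m-1}+u_1=0\ \text{ in }B(0,1),\qquad u_1=0\ \text{ on }\partial B(0,1)
\end{equation}
has exactly one positive radial classical solution. Extended by zero, it is radially non-increasing and has mass $M_c$, and its dilations
\begin{equation}\label{family}
u_R(x)=R^{-d}u_1(x/R),\qquad R>0,
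\end{equation}
are stationary solutions of \eqref{pks}.

The convergence proof in \cite{y} starts from mass comparison, a comparison principle for the mass contained in centered balls \cite{jl,v,ky}. It then needs four further tools: the rearrangement comparison of \cite{ky} for an $L^\infty$ bound; DiBenedetto's continuity theorem \cite{dib} for compactness; the energy dissipation inequality, with a semicontinuity argument from \cite{cjm}, to show that limits are stationary; and the virial identity, with the sharp Hardy-Littlewood-Sobolev inequality, to show that the limit is unique.

In Section 3.1 we use none of these four. Let $M(z,t)$ be the mass in the centered ball of volume $z$. Comparing a solution with its own rescaling \eqref{scaling} gives
\[
tM_t+zM_z\geq0 .
\]
After one integration in $z$, this inequality bounds $u^m$ pointwise by an integral of $u$, and shows that the gap between the two is largest at the origin. The $L^\infty$ bound, compactness and stationarity of limits all follow from this. The idea of combining homogeneity with order preservation to bound a time derivative is due to B\'enilan and Crandall \cite{bc}. Our inequality is formally an average over balls of an Aronson-B\'enilan estimate. Pointwise estimates of that type for \eqref{pks}, without symmetry, were recently proved by Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite{efs} by a much longer argument; we do not use them.

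\medskip
$\circ$~\textit{Subcritical case:}

For $0<A<M_c$, \cite[Section 5]{bcl} provides a continuous, radially non-increasing, compactly supported profile $\mu_A$ of mass $A$ such that
\begin{equation}\label{selfsim}
u_A(x,t)=(1+t)^{-1}\mu_A\big((1+t)^{-1/d}x\big)
\end{equation}
is a weak solution. In Section 3.2 we keep the barriers of \cite{y}, but we do not pass to self-similar variables. In the original variables the barriers are just time translates of $u_A$, so there is nothing to verify, and one lemma supplies the barriers for both cases. The use of the porous medium equation in that lemma, for data vanishing at the origin, is also taken from \cite{y}.

\medskip
\emph{Outline of the Paper.} Section 2 proves mass comparison directly for weak solutions and derives the scaling inequality. Section 3 constructs the barriers and treats critical and subcritical mass in turn. Besides the facts on well-posedness and special solutions just recalled, we quote only textbook properties of the porous medium equation.

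\subsection{Summary of Results}
We prove the following statement, which is \cite[Theorem 1.1]{y} together with the rate in \cite[Corollary 3.8]{y}. We write $W_p$ for the $p$-Wasserstein distance, that is, the infimum of the $L^p$ norm of $|X-Y|$ over random vectors $X,Y$ with the two given laws.

\begin{theorem}\label{main}
Let $d\geq3$ and $m=2-2/d$. Let $u_0\geq0$ be continuous, radial and compactly supported, with mass $A$, and let $u$ be the weak solution of \eqref{pks}.
\begin{itemize}
\item If $0<A<M_c$, there is $C=C(d,u_0)$ such that
\[
W_p\Big(\frac{u(\cdot,t)}A,\frac{u_A(\cdot,t)}A\Big)\leq C(1+t)^{-(d-1)/d}\qquad\text{for all }t\geq0,\ 1\leq p\leq\infty .
\]
(Section 3.2)
\item If $A=M_c$ and $\nabla u_0^m\in L^2(\R^d)$, there is $R_0>0$ such that $\|u(\cdot,t)-u_{R_0}\|_{L^\infty(\R^d)}\to0$ as $t\to\infty$. (Section 3.1)
\end{itemize}
\end{theorem}

The condition $\nabla u_0^m\in L^2$ comes from the existence theory of \cite{bcl} and plays no other role. The remaining results of \cite{y}, on non-radial data of small mass and on a repulsive-attractive equation, are not treated here.

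\section{Mass Comparison and Scaling for Radial Solutions}
We use the volume $z=|B(0,r)|$ in place of the radius $r=|x|$, as in \cite{jl}, and write $u(z,t)$ for a radial function $u$. Then
\begin{equation}\label{vol}
\partial_r=\sigma_dr^{d-1}\partial_z,\qquad (\sigma_dr^{d-1})^2=\kappa z^m,\qquad \kappa:=d^m\sigma_d^{2/d}.
\end{equation}
The \emph{mass function} of $u$ is $M(z,t)=\int_0^zu(y,t)\,dy$, so that $M_z=u$. We also need the porous medium equation
\begin{equation}\label{pme}
\rho_t=\Delta\rho^m,
\end{equation}
whose weak solutions are again taken in the class \eqref{class}.

\begin{lemma}[\textbf{Equation for the mass function}]
For a radial weak solution of \eqref{pks},
\begin{equation}\label{mass}
M_t=\kappa z^m(u^m)_z+Mu
\end{equation}
in distributions on $(0,\infty)^2$. For \eqref{pme} the same holds without the term $Mu$.
\end{lemma}

\begin{proof}
By the divergence theorem, $\sigma_dr^{d-1}\partial_rc=M$. Hence, by \eqref{vol}, the right side of \eqref{mass} equals $J:=\sigma_dr^{d-1}(\partial_ru^m+u\,\partial_rc)$. For $\zeta\in C_c^\infty((0,\infty)^2)$, test \eqref{pks} with the radial function $\int_z^\infty\zeta(y,t)\,dy$. This gives $\iint M\zeta_t=-\iint J\zeta$. For \eqref{pme}, omit $c$.
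\end{proof}

\begin{definition}
For radial densities $\tilde u,u$ with mass functions $\tilde M,M$, we write $\tilde u\prec u$ if $\tilde M(z)\leq M(z)$ for all $z\geq0$.
\end{definition}

The next proof is a one-sided form of the $\dot H^{-1}$ estimate used for uniqueness in \cite{brb}.

\begin{proposition}[\textbf{Mass comparison}]\label{comp}
Let $u$ be a radial weak solution of \eqref{pks}, and $\tilde u$ a radial weak solution of \eqref{pks} or of \eqref{pme}. If $\tilde u(\cdot,0)\prec u(\cdot,0)$, then $\tilde u(\cdot,t)\prec u(\cdot,t)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Fix $T$, and let $K$ bound $u$ and $\tilde u$ on $[0,T]$. The mass functions are bounded and at most $Kz$, so they are bounded in $H:=L^2((0,\infty);z^{-m}dz)$. Since $\|z^m(u^m)_z\|_H^2=\kappa^{-1}\|\nabla u^m\|_{L^2}^2$, \eqref{class} and \eqref{mass} give $M\in H^1(0,T;H)$, and likewise for $\tilde M$.

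Put $w=(\tilde M-M)_+$. In both cases $\tilde M_t\leq\kappa z^m(\tilde u^m)_z+\tilde M\tilde u$. On $\{w>0\}$ we have $w_z=\tilde u-u$ and $\tilde M\tilde u-Mu=w\tilde u+Mw_z$. Thus, for a.e.\ $t$,
\begin{align*}
\frac12\frac d{dt}\|w\|_H^2
&\leq\kappa\int w\,(\tilde u^m-u^m)_z\,dz+\int z^{-m}\big(w^2\tilde u+Mww_z\big)\,dz\\
&=-\kappa\int_{\{w>0\}}(\tilde u-u)(\tilde u^m-u^m)\,dz+\int z^{-m}w^2\Big(\tilde u-\frac u2+\frac{mM}{2z}\Big)dz\\
&\leq2K\|w\|_H^2 .
\end{align*}
The boundary terms $w(\tilde u^m-u^m)$ and $z^{-m}Mw^2$ vanish at $z=0$ because $w\leq Kz$, and along a sequence $z\to\infty$ because they are integrable. Since $w(\cdot,0)=0$, Gronwall's inequality gives $w=0$.
\end{proof}

\begin{lemma}[\textbf{Scaling inequality}]
For a radial weak solution of \eqref{pks},
\begin{equation}\label{bc1}
M(\lambda z,\lambda t)\geq M(z,t)\qquad\text{for all }\lambda\geq1,\ z\geq0,\ t\geq0,
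\end{equation}
and consequently
\begin{equation}\label{bc2}
M_t+\frac zt\,u\geq0\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The rescaled solution \eqref{scaling} has mass function $M(\lambda z,\lambda t)$, and $M(\lambda z,0)\geq M(z,0)$. So Proposition \ref{comp} gives \eqref{bc1}. Differentiating at $\lambda=1$ in the sense of distributions gives \eqref{bc2}.
\end{proof}

\section{Asymptotic Behavior of Radial Solutions}
From now on $u$ is as in Theorem \ref{main}, and $C$ denotes constants depending only on $d$ and $u_0$. Set
\[
(U,\theta)=(u_1,0)\quad\text{if }A=M_c,\qquad\qquad(U,\theta)=(\mu_A,1)\quad\text{if }A<M_c .
\]
Let $\Phi$ be the mass function of $U$, and let $[0,\ell]$ be the support of $U$ in the variable $z$. For $a>0$, the dilation $U_a(z):=a^{-1}U(z/a)$ has mass function $\Phi_a(z)=\Phi(z/a)$. In both cases $t\mapsto U_{a+\theta t}$ is a weak solution, being the rescaling of $u_1$ or $u_A$ with $\lambda=1/a$.

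\begin{lemma}[\textbf{Barriers}]\label{barriers}
The support of $u$ is bounded on bounded time intervals, and there are $t_0\geq1$ and $a_1,a_2>0$ such that
\begin{equation}\label{sandwich}
U_{a_2+\theta(t-t_0)}\prec u(\cdot,t)\prec U_{a_1+\theta(t-t_0)}\qquad\text{for all }t\geq t_0 .
\end{equation}
\end{lemma}

\begin{proof}
We use these standard facts about \eqref{pme} \cite[Chapters 4 and 9]{v}. Bounded, integrable, non-negative data have a unique weak solution; solutions conserve mass and obey pointwise comparison; and the Barenblatt functions
\[
(1+t)^{-1}\big(b-k|x-x_0|^2(1+t)^{-2/d}\big)_+^{1/(m-1)},\qquad k=k(d)>0,
\]
are solutions for all $b>0$ and $x_0\in\R^d$.

Let $\rho$ solve \eqref{pme} with data $u_0$. It is radial, and $\rho(\cdot,t)\prec u(\cdot,t)$ by Proposition \ref{comp}. It lies below a Barenblatt solution with large $b$. So its support is bounded on bounded time intervals, and the same holds for $u$, which has the same mass. It also lies above a Barenblatt solution with small $b$, centered at a point where $u_0>0$. So at some time $t_0\geq1$ it has a positive lower bound near the origin. Hence, for some $\eta,K>0$,
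\[
\min\{A,\eta z\}\leq M(z,t_0)\leq\min\{A,Kz\}.
\]
Since $\Phi$ is concave, $\min\{A,Az/\ell\}\leq\Phi(z)\leq\min\{A,U(0)z\}$. Therefore \eqref{sandwich} holds at $t_0$ with $a_1=A/(K\ell)$ and $a_2=U(0)/\eta$. Proposition \ref{comp} extends it to $t\geq t_0$.
\end{proof}

\subsection{Critical mass: convergence to a stationary solution}
Here $\theta=0$, so \eqref{sandwich} provides constants $K,L$ such that, for all $t\geq t_0$,
\begin{equation}\label{bounds}
M(z,t)\leq Kz,\qquad u(z,t)=0\ \text{ for }z>L .
\end{equation}
Call a time $t\geq t_0$ \emph{regular} if $u^m(\cdot,t)$ has a locally absolutely continuous representative on $(0,\infty)$, which we then use, and \eqref{mass} and \eqref{bc2} hold for a.e.\ $z$. By \eqref{class}, almost every $t\geq t_0$ is regular. We compare $\kappa u^m$ with
\[
I(z,t):=\int_z^\infty y^{-m}\Big(M(y,t)+\frac yt\Big)u(y,t)\,dy .
\]

\begin{lemma}\label{key}
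At regular times the limit $u(0,t):=\lim_{z\downarrow0}u(z,t)$ exists, and
\begin{equation}\label{gap}
0\leq I(z,t)-\kappa u^m(z,t)\leq\delta(t):=I(0,t)-\kappa u^m(0,t)\qquad\text{for all }z\geq0 .
\end{equation}
The functions $I(\cdot,t)$, $t$ regular, are uniformly bounded and equicontinuous on $[0,\infty)$. Moreover,
\begin{equation}\label{average}
\int_s^t\delta(\tau)\,d\tau\leq C\Big(1+\log\frac ts\Big)\qquad\text{for }t_0\leq s\leq t .
\end{equation}
\end{lemma}

\begin{proof}
Since $M\leq\min\{A,Kz\}$ and $1<m<2$,
\begin{equation}\label{potential}
\int_0^\infty z^{1-m}u\,dz=(m-1)\int_0^\infty z^{-m}M\,dz\leq C .
\end{equation}
As $M+z/t\leq(K+1)z$, this gives $I\leq C$. By \eqref{mass} and \eqref{bc2},
\begin{equation}\label{monotone}
(I-\kappa u^m)_z=-z^{-m}\Big(M_t+\frac zt\,u\Big)\leq0 .
\end{equation}
So $I-\kappa u^m$ is non-increasing in $z$ and vanishes for $z>L$, which proves the existence of $u(0,t)$ and \eqref{gap}. In particular $u\leq C$. Hence $|I_z|\leq Cz^{1-m}$, which is integrable on $(0,L)$, and equicontinuity follows. Finally, integrate \eqref{monotone} in $z$ and in time. By Tonelli's theorem,
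\[
\int_s^t\delta(\tau)\,d\tau=\int_0^\infty z^{-m}\big(M(z,t)-M(z,s)\big)\,dz+\int_s^t\frac1\tau\int_0^\infty z^{1-m}u(z,\tau)\,dz\,d\tau ,
\]
and \eqref{potential} gives \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $A=M_c$]
By \eqref{average}, for all large $n$ there is a regular time $t_n\in(n^2,(n+1)^2)$ with $\delta(t_n)\leq C/n$. Note that $q_n:=t_{n+1}/t_n\to1$.

\medskip
\emph{Step 1: limits along $\{t_n\}$ are stationary.} By Lemma \ref{key} and the Arzel\`a-Ascoli theorem, every subsequence of $\{u(\cdot,t_n)\}$ has a further subsequence converging uniformly to a continuous function $V\geq0$. By \eqref{bounds}, $V$ is supported in $[0,L]$ and has mass $M_c$. Let $\Psi$ be its mass function. Passing to the limit in \eqref{gap}, with the integrand of $I$ dominated by $Cy^{1-m}$ on $(0,L)$, we get
\begin{equation}\label{stationary}
\kappa V^m(z)=\int_z^\infty y^{-m}\Psi V\,dy .
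\end{equation}
So $V$ is non-increasing, and its positive set in $\R^d$ is a ball $B(0,R)$. Differentiating \eqref{stationary} and using \eqref{vol}, we find that in this ball
\[
\frac m{m-1}\partial_rV^{m-1}=-\frac{\Psi}{\sigma_dr^{d-1}} .
\]
Since $V$ is continuous, it follows that $V^{m-1}$ is $C^2$ there and that $R^dV(Rx)$ solves \eqref{lane}. Thus $V=u_R=U_a$ with $a=R^d$.

\medskip
\emph{Step 2: there is only one such limit.} Let $U_a$ be a limit as in Step 1, and let $0<b<a$. The function $(\Phi_b-\Phi_a)/z$ extends continuously to $[0,b\ell]$ and is positive there. Since
\[
|M(z,t_n)-\Phi_a(z)|\leq z\,\|u(\cdot,t_n)-U_a\|_\infty ,
\]
for some $n$ we have $M(\cdot,t_n)\leq\Phi_b$ on $[0,b\ell]$. The same holds for $z\geq b\ell$, where $\Phi_b=M_c$. By Proposition \ref{comp}, $u(\cdot,t)\prec U_b$ for all $t\geq t_n$. Any other limit $U_{a'}$ therefore satisfies $U_{a'}\prec U_b$, that is, $a'\geq b$. Letting $b\uparrow a$ gives $a'\geq a$, and by symmetry $a'=a$. Hence the whole sequence $u(\cdot,t_n)$ converges uniformly to $U_a$.

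\medskip
\emph{Step 3: convergence for all times.} Put
\[
\varepsilon(t):=\sup_{z>0}\frac{|M(z,t)-\Phi_a(z)|}z ,
\]
so that $\varepsilon(t_n)\to0$. For $t_n\leq t\leq t_{n+1}$, \eqref{bc1} and the monotonicity of $M$ in $z$ give
\[
M(z/q_n,t_n)\leq M(z,t)\leq M(q_nz,t_{n+1}).
\]
Since $\Phi_a$ is Lipschitz and $q_n\to1$, it follows that $\varepsilon(t)\to0$ as $t\to\infty$.

Now let $t$ be regular. Letting $z\to0$ in the definition of $\varepsilon$ shows that $u(0,t)\to U_a(0)$ as $t\to\infty$. By \eqref{stationary} and \eqref{potential},
\[
I(z,t)-\kappa U_a^m(z)=\frac12\int_z^\infty y^{-m}\big(M^2-\Phi_a^2\big)_y\,dy+O(1/t),
\]
uniformly in $z$. Here $M^2-\Phi_a^2$ vanishes for $y>L$ and is at most $2K\varepsilon(t)y^2$ in absolute value. An integration by parts therefore gives
\[
\|I(\cdot,t)-\kappa U_a^m\|_\infty\leq C\big(\varepsilon(t)+1/t\big)\to0 .
\]
In particular $\delta(t)=I(0,t)-\kappa u^m(0,t)\to0$. By \eqref{gap}, $\|u(\cdot,t)-U_a\|_\infty\to0$ along regular times. These times are dense, $u$ is continuous in $L^1$, and the $L^\infty$ norm is lower semicontinuous under $L^1$ convergence. So the convergence holds along all times, and the claim follows with $R_0=a^{1/d}$.
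\end{proof}

\begin{remark}
\textup{Like the proof in \cite{y}, this argument gives no rate of convergence at critical mass, and it relies on radial symmetry.}
\end{remark}

\subsection{Subcritical mass: convergence to the self-similar solution}
Here $\theta=1$ and $u_A(\cdot,t)=U_{1+t}$, so the rate can be read off from Lemma \ref{barriers}.

\begin{proof}[Proof of Theorem \ref{main} for $0<A<M_c$]
For $0<s<A$, let $X(s,t)$ be the least radius of a centered ball in which $u(\cdot,t)$ has mass $s$. Let $Y(s)$ be the corresponding radius for $U$; it is bounded, since $U$ has compact support. The corresponding radius for $U_a$ is $a^{1/d}Y(s)$, so \eqref{sandwich} says that
\[
(a_1+t-t_0)^{1/d}\,Y(s)\leq X(s,t)\leq(a_2+t-t_0)^{1/d}\,Y(s).
\]
By the mean value theorem, for $t\geq2t_0$ and all $s$,
\[
\big|X(s,t)-(1+t)^{1/d}Y(s)\big|\leq C(1+t)^{-(d-1)/d}.
\]
After enlarging $C$ this also holds for $0\leq t\leq2t_0$, where $X$ is bounded by Lemma \ref{barriers}. Choose $s$ uniformly in $(0,A)$ and, independently, $\omega$ uniformly in $\mathbb S^{d-1}$. Then $X(s,t)\,\omega$ has law $u(\cdot,t)/A$, and $(1+t)^{1/d}Y(s)\,\omega$ has law $u_A(\cdot,t)/A$. This coupling gives the stated bound for every $1\leq p\leq\infty$.
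\end{proof}

\end{document}
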